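\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Barriers and Ricci flat metrics on symmetric spaces]{A barrier
construction of Ricci flat K\"ahler metrics on rank two complex symmetric spaces}
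\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Biquard and Delcroix for
Ricci flat K\"ahler metrics on complex symmetric spaces of rank two. The
potential of the singular cone is a subsolution of a real Monge-Amp\`ere
equation, and one explicit correction turns it into a supersolution. The
argument needs no gluing and no curvature bound, so it also applies to the
cases which their method left open.
\end{abstract}

\maketitle

\section{Introduction}

A complex symmetric space $M=G/H$ is the complexification of a compact
symmetric space. It carries Ricci flat K\"ahler metrics invariant under a
maximal compact subgroup $K\subset G$. These were found by Stenzel \cite{Ste93}
in rank one and by Biquard and Gauduchon \cite{BG96} in the Hermitian case.
Bielawski \cite{Bie04} obtained such metrics in any rank, but without control
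at infinity.

In rank two, Biquard and Delcroix \cite{BD19} constructed complete metrics with
prescribed behavior along the two boundary divisors $D_1,D_2$ of the wonderful
compactification. One approaches $D_i$ when the simple restricted root
$\alpha_i$ tends to infinity. Their model $g_2$ near $D_2$ is a Tian-Yau
ansatz, asymptotic to the Calabi cone over a singular K\"ahler-Einstein
blow-down $\check D_2$ of $D_2$. Their model $g_1$ near $D_1$ smooths out the
singularities of this cone by means of Stenzel's metric on the fibers of $D_1$.
Both models are written down in Section~\ref{sec:potential}. The purpose of
this article is to give a direct proof of the following statement.

\begin{thm}\label{thm:main}
Let $M$ be an indecomposable complex symmetric space of rank two, with either
ordering of the divisors, except that in type $G_2$ we take $\alpha_2$ to be
the long root. Then $M$ has a complete, $K$-invariant,
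$i\partial\bar\partial$-exact Ricci flat K\"ahler metric $g$ of Euclidean
volume growth such that:
\begin{enumerate}
\item for some $\eps>0$, $|g-g_2|_{g_2}=O(e^{-\eps\alpha_2})$ as
$\alpha_2\to\infty$, uniformly in $\alpha_1$;
\item $|g-g_1|_{g_1}\to0$ as $\alpha_1\to\infty$, uniformly in $\alpha_2$;
\item the tangent cone of $g$ at infinity is the Calabi cone over $\check D_2$.
\end{enumerate}
If $M$ is Hermitian, one of the orderings gives the Biquard-Gauduchon metric.
On $\SO_q/S(O_2\times O_{q-2})$, $q\geq5$, and on
$\SL_5/S(\GL_2\times\GL_3)$, the two orderings give non-isometric cones.
\end{thm}

This contains \cite[Theorem~1.1]{BD19}, which covers the Hermitian cases just
named and, for one ordering, the spaces $\Sp_8/(\Sp_4\times\Sp_4)$,
$\SO_5\times\SO_5/\SO_5$, $G_2/\SO_4$ and $G_2\times G_2/G_2$. It also includes
the cases, such as $\SL_3/\SO_3$, in which the model has unbounded curvature.
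For the excluded ordering in type $G_2$, it is shown in \cite{BD19} that the
cone does not exist.

The proof in \cite{BD19} produces the cone by a continuity method, builds a
formal solution to all orders along $D_1$, glues it to the cone, and then
applies the Tian-Yau-Hein theorem \cite{TY91,Hei10}. Nghiem \cite{Ngh24} used
the same gluing scheme for other, horospherical, cones. Very recently Liu
\cite{Liu26} proved a general existence theorem for complete Ricci flat K\"ahler
metrics with a given tangent cone. It presumably yields metrics satisfying (3)
in all our cases, so we claim no priority for that part. Its proof is a long
one, based on uniform estimates in degenerating families and an iteration of
harmonic corrections. Its statement assumes the existence of the cone and says
nothing about (2). We use none of these existence theorems.

Our starting point is that the singular cone potential $\varrho_2$ need not be
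smoothed. It is already a subsolution, and its corner along the wall
$\alpha_2=0$ has the favorable sign. By the arithmetic-geometric mean
inequality, a supersolution only has to satisfy a \emph{linear} inequality on
the cone, and a function of the form
\[ \varrho_2+A\,\varrho_2^{-\delta}\,(B+\cosh\gamma\alpha_1) \]
does so. The solution trapped between the two is so close to $\varrho_2$ that
Stenzel's metric appears by itself after rescaling. The cone is obtained by
shooting. The expansion to all orders along $D_1$, which is an intermediate
step of \cite{BD19}, is neither needed nor recovered.

Several ingredients are borrowed. The two models, the ODE for the cone and its
barycenter criterion are from \cite{BD19}; we reprove what we need about them.
The reduction to a real Monge-Amp\`ere equation on a Euclidean space is due to
Bielawski \cite{Bie04}. Solving such an equation on an exhaustion is classical,
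see \cite{CW96}. Powers of the radius are standard barriers on cones
\cite{Hei10}, and a second weight measuring the distance to the singular set is
familiar from \cite{CDR19,Sze19}. The analytic input is the interior theory of
the real Monge-Amp\`ere equation and, for the Gromov-Hausdorff statement (3)
only, the segment inequality.

Section~\ref{sec:setup} fixes notation and recalls the real equation.
Section~\ref{sec:KE} states the criterion for the cone and checks it, and
Section~\ref{sec:ODE} proves it. The Ricci flat potential is constructed in
Section~\ref{sec:potential}, and its geometry at infinity is determined in
Section~\ref{sec:geometry}. Section~\ref{sec:constants} lists the numerical
data.

\section{Setup}\label{sec:setup}

\subsection{Symmetric spaces}
Let $G$ be a connected complex semisimple group with an involution $\sigma$,
let $G^\sigma\subset H\subset N_G(G^\sigma)$, and let $n=\dim_{\mathbb C}G/H$.
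Choose $K$ stable under $\sigma$ and put
$\fp=\{X\in i\mathfrak k:\sigma X=-X\}$, a Euclidean space of dimension $n$.
Let $\fa\subset\fp$ be maximal abelian. We assume that $\dim\fa=2$ and that the
restricted root system is irreducible. We write $R^+$ for the positive roots,
$m_\alpha$ for their multiplicities, $W$ for the Weyl group and $\fa^+$ for the
closed chamber, and we identify $\fa$ with its dual. Then
$\fp=\fa\oplus\bigoplus_{R^+}\fp_\alpha$ with $\dim\fp_\alpha=m_\alpha$. Sums
and products over $\alpha$ run over $R^+$, and $\alpha_i\nmid\alpha$ means that
$\alpha$ is not a multiple of $\alpha_i$.

For $i=1,2$ put
\[ k_i=m_{\alpha_i}+m_{2\alpha_i},\qquad \kappa_i=m_{\alpha_i}+2m_{2\alpha_i},
\qquad J_i(x)=\sinh^{m_{\alpha_i}}(x)\sinh^{m_{2\alpha_i}}(2x), \]
and let $N=k_2+1\geq2$. Let $\ta_i$ be the component of $\alpha_i$ orthogonal
to the other simple root. On $\fa$ we use the linear functions
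\[ s=\alpha_1,\qquad y=\alpha_2,\qquad t=\ta_1=s+\zeta y,\qquad
\text{where }\zeta=-\langle\alpha_1,\alpha_2\rangle/|\alpha_2|^2>0 . \]
The reflection in $\alpha_i$ permutes the positive roots with
$\alpha_i\nmid\alpha$. Hence $2\varpi=\sum m_\alpha\alpha$ satisfies
$\langle2\varpi,\alpha_i\rangle=\kappa_i|\alpha_i|^2$, and we can define
constants $b,a,a_0,a_1,b_1$ by
\[ \sum_{\alpha_1\nmid\alpha}m_\alpha\alpha=nb\,\ta_2,\quad
a=\frac{\kappa_2}N,\quad a_0=\frac b\zeta,\quad a_1=\frac a\zeta,\quad
a_0\ta_1=b\ta_2+b_1\alpha_1 . \]
Pairing $2\varpi=na_0\ta_1-(nb_1-\kappa_1)\alpha_1$ with $\alpha_2$ gives
\[ \lambda:=nb_1=\kappa_1+Na_1=\kappa_1+\kappa_2/\zeta . \]
The two length scales of the problem are
\begin{equation}\label{eq:scales}
r=e^{a_0t/2},\qquad \ell=re^{-a_1s/2},\qquad\text{and they satisfy}\quad
e^{2\varpi}=r^{2(n-N)}\ell^{2N}.
\end{equation}
They will measure the distance to the vertex of the cone and to its singular
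set.

Clearly $a<\min(2,\kappa_2)$. The table in Section~\ref{sec:constants} shows
that $b<\min(2,\kappa_2)$ and $nb\geq2$. We let $\eps$ be any number with
\begin{equation}\label{eq:eps}
\max(a,b)<\eps<\min(2,\kappa_2).
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line,
and $\asymp$ means that the ratio lies between two such constants.

\subsection{The boundary divisors}
For $H=N_G(G^\sigma)$, the wonderful compactification \cite{DCP83} adds two
divisors $D_1$ and $D_2$, corresponding to $s\to\infty$ and $y\to\infty$. The
open orbit of each fibers over a flag manifold, with a rank one symmetric space
as fiber. The fiber in $D_1$ has simple root $\alpha_2$ and dimension $N$. This
picture only serves to interpret the models: all estimates take place in $\fa$.

\subsection{The real Monge-Amp\`ere equation}
The map $(k,X)\mapsto k\exp(X/2)H$ identifies $M$ with $K\times_{K\cap H}\fp$.
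So a smooth $K$-invariant function $\Psi$ on $M$ is the same thing as a smooth
$(K\cap H)$-invariant function $U$ on $\fp$. It is determined by the
$W$-invariant function $\varrho=U|_\fa$.

For a function $\phi$ on $\fa$, let $\cH(\phi)$ be the symmetric endomorphism
of $\fp$ given by
\[ \cH(\phi)=D^2\phi\ \text{ on }\fa,\qquad
\cH(\phi)=\frac{\langle\alpha,\nabla\phi\rangle}{\sinh\alpha}\ \text{ on }
\fp_\alpha . \]
If $\phi$ is invariant under the reflection in $\alpha$, the quotient extends
to the wall $\alpha=0$ with value $D^2\phi(\alpha,\alpha)/|\alpha|^2$. Note
that $\cH$ is linear, and that $\cH(\phi)\leq0$ at a local maximum of $\phi$.

\begin{prop}[\cite{Bie04}, \cite{Del20}]\label{prop:hess}
Let $x\in\fa$, and identify the tangent space at $\exp(x/2)H$ with
$\fp\otimes\mathbb C$ through the action of $\exp(x/2)$. Then the complex
Hessian of $\Psi$ at this point is $\cH(\varrho)(x)$. The real Hessian
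$D^2U(x)$ is given by the same formula with $\alpha$ in place of $\sinh\alpha$.
\end{prop}

The $G$-invariant volume form is constant in these frames. Therefore $\Psi$ is
the potential of a Ricci flat K\"ahler metric as soon as $D^2U>0$ and
\begin{equation}\label{eq:MA}
\det\cH(\varrho)=c_0,\qquad\text{that is,}\qquad \det D^2U=c_0F,
\end{equation}
for a constant $c_0>0$. Here $F(X)=\det\big((\sinh\ad X/\ad X)|_\fp\big)$ is
smooth and positive on $\fp$, and equals
$\prod(\sinh\alpha/\alpha)^{m_\alpha}$ on $\fa$.

Over the open chamber, $M$ is the product of this chamber with a fixed
$K$-orbit, and Proposition~\ref{prop:hess} reads
\begin{equation}\label{eq:metric}
g=\tfrac14D^2\varrho(dx,dx)+D^2\varrho(\theta,\theta)
+\sum_\alpha\langle\alpha,\nabla\varrho\rangle
\big(\tanh(\tfrac\alpha2)\,q_\alpha^++\coth(\tfrac\alpha2)\,q_\alpha^-\big).
\end{equation}
The $\fa$-valued one-form $\theta$ and the semipositive forms $q^\pm_\alpha$
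live on the orbit and do not depend on $\varrho$. The volume measure projects
to a fixed multiple of $P_{DH}(\nabla\varrho)\det D^2\varrho\,dx$, where
$P_{DH}(p)=\prod\langle\alpha,p\rangle^{m_\alpha}$.

We will use the following results of Alexandrov, Pogorelov and Caffarelli
\cite{Caf90a,Caf90b,Caf91}; see \cite[Chapters~2--4]{Fig17}. Let $\Omega$ be a
bounded convex open subset of a Euclidean space.

\begin{enumerate}
\item[(A)] If $\phi$ is smooth and positive on $\overline\Omega$, then
$\det D^2U=\phi$ has a unique convex Alexandrov solution in
$C(\overline\Omega)$ with a given constant boundary value. It is smooth in
$\Omega$, with $D^2U>0$. Locally uniform limits of Alexandrov solutions are
Alexandrov solutions.
\item[(B)] If moreover $B_{1/C}\subset\Omega\subset B_C$, $1/C\leq\phi\leq C$
and the boundary value is zero, then $U$ satisfies interior $C^{1,\vartheta}$
estimates, for some $\vartheta>0$, depending only on $C$ and the dimension. It
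satisfies interior $C^{2,\vartheta}$ estimates depending in addition on
$\|\phi\|_{C^\vartheta}$.
\end{enumerate}

\section{The K\"ahler-Einstein metric at infinity}\label{sec:KE}

\subsection{The equation}
Put $P(z)=P_{DH}(nb\ta_2+z\alpha_1)$. As $z$ runs from $0$ to $\lambda$, the
argument crosses the chamber from one wall to the other. So $P>0$ on
$(0,\lambda)$, and $P$ vanishes to order $k_1$ at $0$ and to order $k_2$ at
$\lambda$. Also $P(z)/z^{k_1}$ is even. Consider the problem
\begin{equation}\label{eq:ODE}
u''P(u')=e^{-u}J_1,\qquad u\text{ smooth and even},\quad u''>0,\quad
u'(+\infty)=\lambda .
\end{equation}
In the formalism of \cite{Del20} this is the K\"ahler-Einstein equation on
$\check D_2$, see \cite[\S3.2]{BD19}.

\begin{thm}\label{thm:ODE}
Problem \eqref{eq:ODE} has a solution if and only if
\begin{equation}\label{eq:bar}
\int_0^\lambda(z-\kappa_1)P(z)\,dz>0 .
\end{equation}
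Any solution satisfies $u=\lambda s+\mathrm{const}+ce^{-a_1s}(1+o(1))$ as
$s\to+\infty$, for some $c>0$, and this relation can be differentiated twice.
\end{thm}

The proof is in Section~\ref{sec:ODE}.

\subsection{Checking the condition}
\begin{lem}\label{lem:bar}
Condition \eqref{eq:bar} holds in all the cases of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
We use the data of Section~\ref{sec:constants}. Outside type $G_2$, $P$ is a
multiple of $P_0=z^{k_1}(\lambda^2-z^2)^{k_2}$. Let
$\mu_i=\int_0^\lambda z^iP_0$. Integrating the derivative of
$(\lambda^2-z^2)P_0$ gives $k_1\lambda^2\mu_{-1}=(k_1+2k_2+2)\mu_1$. Since
$\mu_0^2<\mu_1\mu_{-1}$ by Cauchy-Schwarz, we get
\begin{equation}\label{eq:CS}
\Big(\frac{\mu_1}{\mu_0}\Big)^2>\frac{\mu_1}{\mu_{-1}}
=\frac{k_1\lambda^2}{k_1+2k_2+2}.
\end{equation}
So it suffices that $k_1\lambda^2\geq\kappa_1^2(k_1+2k_2+2)$.

In type $A_2$, and in type $B(C)_2$ with $\alpha_2$ long, we have
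$\lambda=\kappa_1+2k_2$, and the inequality follows from
$2k_1k_2\geq\kappa_1(k_2+1)$. This is clear if $\kappa_1=k_1$. In type $BC_2$
it reads $m_2(m_1-1)\geq2m_3$, which holds for the whole list.

In type $B(C)_2$ with $\alpha_2$ short, the inequality reads
$2m_1m_3+(m_2+2m_3)^2\geq2m_1$. It holds except for the multiplicities
$(1,1,0)$. In that case $P_0=z(4-z^2)$ and $\mu_1/\mu_0=16/15>1=\kappa_1$.

In type $G_2$, $P$ is a multiple of $(1-z^2/9\lambda^2)^mP_0$, and the first
factor lies between $(8/9)^m$ and $1$. By \eqref{eq:CS}, the barycenter of $P$
exceeds $(8/9)^m\,3m\sqrt{m/(3m+2)}$. This equals $8/(3\sqrt5)>1$ for $m=1$ and
$64/27>2$ for $m=2$, whereas $\kappa_1=m$.
\end{proof}

\section{Solution of the ODE by shooting}\label{sec:ODE}

In this section we write $J,k,\kappa$ for $J_1,k_1,\kappa_1$. Let
$Q(z)=\int_0^zP$ and $V=Q(\lambda)$, so that the equation becomes
$Q(u'(s))=\int_0^se^{-u}J$.

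\subsection{The initial value problem}
Write $Q=\chi^{k+1}$, where $\chi$ is smooth and odd with $\chi'>0$ on
$(-\lambda,\lambda)$, and write $J(s)=s^kJ_0(s)$, where $J_0$ is smooth, even
and positive. The equation takes the form
\[ \chi(u'(s))=s\Big(\int_0^1e^{-u(xs)}x^kJ_0(xs)\,dx\Big)^{1/(k+1)} . \]
Picard iteration gives a unique even solution near $0$ with $u(0)=\tau$,
depending continuously on $\tau$. The same formula shows inductively that $u$
is smooth, and that $u''(0)>0$. The solution extends to a maximal interval
$[0,S_\tau)$ on which $u'<\lambda$. There $u''>0$, and $u'\to\lambda$ at
$S_\tau$ if $S_\tau<\infty$. By differentiation one checks that
\begin{equation}\label{eq:energy}
e^{-u(s)}J(s)+\int_0^{u'(s)}(z-\kappa)P(z)\,dz
=\int_0^s\Big(\frac{J'}J-\kappa\Big)e^{-u}J .
\end{equation}
The function $J'/J-\kappa$ is positive and tends to $0$ at infinity. For a
solution of \eqref{eq:ODE}, $e^{-u}J$ decays exponentially because
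$\lambda>\kappa$. Letting $s\to\infty$ shows that \eqref{eq:bar} is necessary.

\subsection{Existence}
Assume \eqref{eq:bar}, and consider the disjoint sets
\[ I_-=\{\tau:S_\tau<\infty\},\qquad I_+=\{\tau:\sup u'<\lambda\}. \]
Any $\tau$ outside $I_-\cup I_+$ solves \eqref{eq:ODE}. As $\RR$ is connected,
it is enough to show that both sets are open and nonempty. For $s<S_\tau$ and
$z>\kappa$ put
\[ E(s,z)=Q(u'(s))+\int_s^\infty e^{-u(s)-z(x-s)}J(x)\,dx . \]
This is continuous in $(\tau,z)$. We also have
$u'(s)(x-s)\leq u(x)-u(s)\leq\lambda(x-s)$ for $s\leq x<S_\tau$.

If $S_\tau=\infty$, then $E(s,\lambda)\leq\int_0^\infty e^{-u}J\leq V$ for all
$s$. If $S_\tau<\infty$, then $E(s,\lambda)>V$ for $s$ near $S_\tau$. Thus
$\tau\in I_-$ if and only if $E(s,\lambda)>V$ for some $s$. This condition is
open, and it holds with $s=0$ when $\tau$ is very negative.

If $u'(s)>\kappa$ and $E(s,u'(s))<V$ for some $s$, then
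$Q(u')\leq E(s,u'(s))<V$ everywhere, so $\tau\in I_+$. Conversely, let
$\tau\in I_+$. The integrability of $e^{-u}J$ forces $u'(\infty)>\kappa$, and
then $E(s,u'(s))\to Q(u'(\infty))<V$. Thus $I_+$ is open.

Finally, let $\eta>0$ and choose $s_0$ such that $J'/J-\kappa\leq\eta$ on
$[s_0,\infty)$. Since $u\geq\tau$, the right side of \eqref{eq:energy} is at
most $e^{-\tau}J(s_0)+\eta V$. For $\eta$ small and $\tau$ large, this is less
than the integral in \eqref{eq:bar}. Then \eqref{eq:energy} keeps $u'$ away
from $\lambda$, so $\tau\in I_+$.

\subsection{Asymptotics}
For a solution of \eqref{eq:ODE} we have
\[ \int_s^\infty e^{-u}J=V-Q(u')\sim\frac{(\lambda-u')P(u')}N
\sim c(\lambda-u')^N . \]
The left side decays exponentially, hence so does $\lambda-u'$, and
$u-\lambda s$ has a finite limit. It follows that
$e^{-u}J\sim ce^{-(\lambda-\kappa)s}=ce^{-Na_1s}$. The display now gives
$\lambda-u'\sim ce^{-a_1s}$ and $u''=e^{-u}J/P(u')\sim a_1(\lambda-u')$. This
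proves Theorem~\ref{thm:ODE}.\qed

\section{Construction of the Ricci flat potential}\label{sec:potential}

\subsection{The model near $D_2$}
Fix a solution $u$ of \eqref{eq:ODE}. Let $\psi=u/n+\mathrm{const}$, normalized
so that $\psi(s)-b_1s\to0$ at $+\infty$, and set
\[ \beta=b\ta_2+\psi(s),\qquad \varrho_2=e^\beta . \]
By Theorem~\ref{thm:ODE} there is $c_1>0$ such that, as $s\to+\infty$,
\begin{equation}\label{eq:exp}
\varrho_2=e^{a_0t}\Phi(s),\qquad \Phi(s)=1+c_1e^{-a_1s}(1+o(1)),
\end{equation}
and the second relation can be differentiated twice. Moreover
$\psi''\sim a_1(b_1-\psi')\asymp e^{-a_1s}$. We have
\[ D^2\varrho_2=\varrho_2\,(d\beta^2+\psi''ds^2),\qquad
\nabla\beta=b\ta_2+\psi'\alpha_1=a_0\ta_1-(b_1-\psi')\alpha_1 . \]
So $\varrho_2$ is convex, its gradient maps $\fa^+$ into $\fa^+$, and
$\cH(\varrho_2)>0$ on $\fa^+\cap\{y>0\}$. We denote by $g_2$ the corresponding
metric on $\{y>0\}\subset M$. The determinant of $\cH(\varrho_2)$ is a constant
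multiple of $e^{n\beta}\psi''P(n\psi')/\prod\sinh^{m_\alpha}\alpha$. Hence
\eqref{eq:ODE} gives
\begin{equation}\label{eq:sub}
\det\cH(\varrho_2)=c_0\prod_{\alpha_1\nmid\alpha}(1-e^{-2\alpha})^{-m_\alpha}
\end{equation}
for some $c_0>0$. This is the constant we use in \eqref{eq:MA}.

\subsection{The model near $D_1$}
Stenzel's potential on the fiber of $D_1$ is a smooth even function $w$ with
$w''>0$ and $w''(w')^{k_2}=c_2J_2$, for a constant $c_2>0$. Thus $w'$ is a
multiple of $(\int_0^yJ_2)^{1/N}$. Since $\eps<\min(2,\kappa_2)$, we have
$\int_0^yJ_2=ce^{\kappa_2y}(1+O(e^{-\eps y}))$. Since $\eps>a$, we can choose
$c_2$ and the additive constant so that
\begin{equation}\label{eq:w}
w(y)=c_1e^{ay}+O(e^{(a-\eps)y})\qquad\text{as }y\to+\infty,
\end{equation}
with the corresponding estimates for $w'$ and $w''$. The model $g_1$ is defined
by the potential
\[ \varrho_1=e^{a_0t}+e^{(a_0-a_1)t}w(y). \]
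We will see in Section~\ref{sec:geometry} that it is positive definite for $s$
large. It plays no role in the existence proof.

\subsection{The barrier}
Let $L\phi=\tr\big(\cH(\varrho_2)^{-1}\cH(\phi)\big)$. At a point of $\fa^+$
with $y=0$, define an inward vector $\nu$ by $\nu=\alpha_2$ if $s>0$, and
$\nu=\ta_2$ at the origin. Every smooth $W$-invariant function has
$\partial_\nu=0$ at such a point.

\begin{lem}\label{lem:barrier}
There is a smooth function $f>0$ on $\fa$, invariant under the reflection in
$\alpha_1$, such that on $\fa^+$
\[ f\asymp\ell^2e^{-\eps y},\qquad Lf<-ne^{-2y}\ \text{ where }y>0,\qquad
\partial_\nu(\varrho_2+f)<0<\partial_\nu\varrho_2\ \text{ where }y=0 . \]
\end{lem}

\begin{proof}
Put $\delta=\eps/b-1$ and $\gamma=(\eps-a)/\zeta$. By \eqref{eq:eps} and
$nb\geq2$,
\[ 0<\delta<n-1,\qquad 0<\gamma<k_2a_1 . \]
We take $f=A\varrho_2^{-\delta}h(s)$ with $h=B+\cosh\gamma s$, first choosing
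$B$ large and then $A$ large. On $\fa^+$ we have
\begin{equation}\label{eq:weight}
\varrho_2^{1+\delta}\asymp e^{\eps t/\zeta}=e^{\eps y+(\gamma+a_1)s},
\end{equation}
which gives $f\asymp\ell^2e^{-\eps y}$.

Using the basis $(d\beta,ds)$ and $\sum m_\alpha=n-2$, one computes
\begin{gather*}
L(\varrho_2^{-\delta}h)=\varrho_2^{-1-\delta}
\big(\Delta h-\delta(n-1-\delta)h\big),\\
\Delta h=\frac{h''}{\psi''}+h'\sum_\alpha m_\alpha
\frac{\langle\alpha,\alpha_1\rangle}{\langle\alpha,\nabla\beta\rangle}.
\end{gather*}
The function $\Delta h$ depends only on $s$, does not involve $B$, and is
continuous at $s=0$ because $h'(0)=0$. As $s\to\infty$, the multiples of
$\alpha_2$ contribute $-k_2/(b_1-\psi')\sim-k_2a_1/\psi''$ to the sum, and the
other terms stay bounded. Therefore
\[ \Delta h\sim\gamma(\gamma-k_2a_1)\frac{e^{\gamma s}}{2\psi''}
\asymp-e^{(\gamma+a_1)s}. \]
For $B$ large we thus have
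$\Delta h-\delta(n-1-\delta)h\leq-ce^{(\gamma+a_1)s}$ for all $s\geq0$. By
\eqref{eq:weight}, $Lf\leq-cAe^{-\eps y}$, which is less than $-ne^{-2y}$ for
$A$ large.

On the wall $y=0$, with $s>0$, we have
\begin{align*}
\partial_\nu\varrho_2&=|\langle\alpha_1,\alpha_2\rangle|\,\varrho_2\,(b_1-\psi')
\asymp\ell^2,\\
\partial_\nu f&=-A|\langle\alpha_1,\alpha_2\rangle|\,\varrho_2^{-\delta}
\big(\delta(b_1-\psi')h+h'\big)
\leq-cA\varrho_2^{-\delta}h\leq-cA\ell^2 .
\end{align*}
At the origin, $\partial_\nu\varrho_2=b|\ta_2|^2\varrho_2$ and
$\partial_\nu f=-\delta b|\ta_2|^2f$. So the last condition also holds for $A$
large.
\end{proof}

\subsection{The solution}

\begin{prop}\label{prop:exist}
Equation \eqref{eq:MA} has a smooth invariant solution $U$ on $\fp$, with
$D^2U>0$, such that for every $\eps$ as in \eqref{eq:eps}
\begin{equation}\label{eq:main}
0\leq\varrho-\varrho_2\leq C_\eps\,\ell^2e^{-\eps y}\qquad\text{on }\fa^+ .
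\end{equation}
\end{prop}

\begin{proof}
Let $U_2$ be the invariant function on $\fp$ which equals $\varrho_2$ on
$\fa^+$. It is proper by \eqref{eq:exp}. It is also convex. Indeed, for
$p,x'\in\fa^+$, the maximum of $\langle kp,x'\rangle$ over $k\in K\cap H$ is
$\langle p,x'\rangle$ \cite{Kos73}. Hence $U_2$ is the supremum of the
$(K\cap H)$-translates of the tangent affine functions of $\varrho_2$ at points
of $\fa^+$.

By (A), we can solve $\det D^2U^j=c_0F$ on $\Omega_j=\{U_2<j\}$ with $U^j=j$ on
the boundary. By uniqueness $U^j$ is invariant. Put $\varrho^j=U^j|_\fa$. We
claim that
\[ \varrho_2\leq\varrho^j\leq\varrho_2+f\qquad\text{on }
\overline\Omega_j\cap\fa^+ . \]
This is true on $\partial\Omega_j$. If it fails, then $\varrho_2-\varrho^j$ or
$\varrho^j-\varrho_2-f$ attains its maximum over $\overline\Omega_j\cap\fa^+$
at a point $x\in\Omega_j$. Both functions have positive $\nu$-derivative on
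$y=0$, so $y(x)>0$. By the symmetry in $s$, $x$ is then a local maximum in
$\fa$.

In the first case, $0<\cH(\varrho_2)\leq\cH(\varrho^j)$ at $x$. This
contradicts \eqref{eq:sub}, whose right side exceeds $c_0$. In the second case,
$\cH(\varrho^j)\leq\cH(\varrho_2)+\cH(f)$ at $x$. Every root occurring in
\eqref{eq:sub} is at least $y$ on $\fa^+$. So \eqref{eq:sub} and the
arithmetic-geometric mean inequality give, at $x$,
\[ 1-e^{-2y}\leq\Big(\frac{\det\cH(\varrho^j)}{\det\cH(\varrho_2)}\Big)^{1/n}
\leq\frac1nL\varrho^j\leq1+\frac1nLf<1-e^{-2y}. \]
This is absurd, and the claim follows.

The convex functions $U^j$ are thus locally bounded, and they do not depend on
$\eps$. A subsequence converges locally uniformly to an invariant Alexandrov
solution $U$ satisfying \eqref{eq:main}. Since $U\geq U_2$, its sublevel sets
are bounded. Applying (A) on them shows that $U$ is smooth with $D^2U>0$.
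\end{proof}

From now on $g$ denotes the Ricci flat K\"ahler metric defined by $U$. The rest
of the proof uses only the equation and the estimate \eqref{eq:main}.

\section{The geometry at infinity}\label{sec:geometry}

\subsection{Comparison with the models}
The following form of (B) allows us to work across a wall. For an integer
$k\geq0$ and a function $v(T,Y)$ on $\RR^2$, even in $Y$ if $k>0$, put
\[ \cM_k(v)=(\partial_Yv/Y)^k\det D^2v . \]

\begin{lem}\label{lem:compact}
Let $v_j$ be smooth convex functions as above, converging locally uniformly to
a smooth function $v$ with $D^2v>0$. Assume that, on each compact set and for
$j$ large, $\cM_k(v_j)=\Gamma_j(T,Y,\nabla v_j)$, where the $\Gamma_j$ converge
smoothly to a positive function near the graph of $\nabla v$. If $k>0$, assume
that $\Gamma_j$ is even in $Y$ and in the variable $\partial_Yv_j$ separately.
Then $v_j\to v$ in $C^\infty_\loc$.
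\end{lem}

\begin{proof}
If $k>0$, then $\cM_k(v_j)$ is the Hessian determinant of the smooth convex
function $v_j(T,|Z|)$ on $\RR\times\RR^{k+1}$. By evenness, $\Gamma_j$ is a
smooth function of $(T,Z)$ and of the gradient of this function. So we may
assume $k=0$, in any dimension.

By convexity $\nabla v_j\to\nabla v$ locally uniformly, so the right side of
the equation is locally bounded between positive constants. Since $D^2v>0$,
each point lies in small sections of the $v_j$ (sublevel sets after subtracting
an affine function) whose inner and outer radii are controlled independently
of $j$. By (B), the $v_j$ are locally bounded in $C^{1,\vartheta}$. The right
side is then locally bounded in $C^\vartheta$, and (B) gives
$C^{2,\vartheta}$ bounds. Schauder estimates bound the higher derivatives.
\end{proof}

\begin{prop}\label{prop:asympt}
The metric $g$ satisfies assertions (1) and (2) of Theorem~\ref{thm:main}, and
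\begin{equation}\label{eq:equiv}
D^2\varrho\asymp r^2dt^2+\ell^2dy^2\qquad\text{on }\fa^+ .
\end{equation}
\end{prop}

\begin{proof}
It suffices to argue along a sequence $x_j\to\infty$ in $\fa^+$, with
coordinates $s_j,y_j,t_j$, and we may pass to subsequences. There are three
cases.

\smallskip
\emph{Case 1: $s_j$ is bounded.}
Let $\xi\in\fa$ be the vector with $s(\xi)=0$ and $y(\xi)=1$. The rescaling
$\phi\mapsto e^{-by_j}\phi(\cdot+y_j\xi)$ fixes $\varrho_2$. Let $v_j$ be the
rescaling of $\varrho$. By \eqref{eq:main} and the symmetry in $s$, we have
$v_j-\varrho_2=O(e^{-\eps y_j})$ on compact sets. In the coordinates
$(T,Y)=(\ta_2,s)$, equation \eqref{eq:MA} reads
\[ \cM_{k_1}(v_j)=c\,\frac{J_1(s)}{s^{k_1}}\,e^{nb\ta_2}
\prod_{\alpha_1\nmid\alpha}
\Big(\frac{1-e^{-2\alpha(\cdot+y_j\xi)}}{\langle\alpha,\nabla v_j\rangle}
\Big)^{m_\alpha}. \]
Lemma~\ref{lem:compact} applies, and $v_j\to\varrho_2$ in $C^\infty_\loc$.

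\smallskip
In the two other cases $s_j\to\infty$. If $y_j$ is bounded, we center the
rescaling at the point $(t_j,0)$ of the wall, and accordingly set $y_j=0$ in
the formulas below. Let $r_j,\ell_j$ be the values of $r,\ell$ at the center,
so that $\tau_j=\ell_j/r_j\to0$. For a function $\phi(t,y)$ define
\[ \phi^{[j]}(T,Y)=\ell_j^{-2}\big(\phi(t_j+\tau_jT,\,y_j+Y)
-r_j^2(1+a_0\tau_jT)\big). \]
By \eqref{eq:exp} and \eqref{eq:w}, in $C^2_\loc$,
\begin{equation}\label{eq:models}
\begin{aligned}
\varrho_2^{[j]}&=\tfrac12a_0^2T^2+c_1e^{aY}+o(1),\\
\varrho_1^{[j]}&=\tfrac12a_0^2T^2+e^{-ay_j}w(y_j+Y)+o(1).
\end{aligned}
\end{equation}
Put $v_j=\varrho^{[j]}$. Then
$\det D^2\varrho=c\,r_j^2\ell_j^2\det D^2v_j$ and
\begin{equation}\label{eq:grad}
\nabla\varrho=r_j^2\,p_j,\qquad
p_j=(a_0+\tau_j\partial_Tv_j)\,\ta_1+\tau_j^2\,\partial_Yv_j\,\alpha_2 .
\end{equation}
When we substitute in \eqref{eq:MA}, the powers of $r_j$ and $\ell_j$ cancel by
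\eqref{eq:scales}, and we find
\begin{equation}\label{eq:resc}
(\partial_Yv_j)^{k_2}\det D^2v_j=e^{-\kappa_2y_j}J_2(y_j+Y)\,\Gamma_j,
\end{equation}
where
\[ \Gamma_j=c\,e^{(na_0-Na_1)\tau_jT}\prod_{\alpha_2\nmid\alpha}
\Big(\frac{1-e^{-2\alpha}}{\langle\alpha,p_j\rangle}\Big)^{m_\alpha} \]
and $e^{-2\alpha}$ is evaluated at $(t_j+\tau_jT,y_j+Y)$. As a function of
$(T,Y,\nabla v_j)$, $\Gamma_j$ converges in $C^\infty_\loc$ to a constant
$\Gamma>0$ which does not depend on the sequence.

\smallskip
\emph{Case 2: $s_j\to\infty$ and $y_j\to\infty$.}
By \eqref{eq:main}, $v_j-\varrho_2^{[j]}=O(e^{-\eps y_j})$ on compact sets. By
Lemma~\ref{lem:compact} with $k=0$, $v_j$ converges smoothly to
$\frac12a_0^2T^2+c_1e^{aY}$. So does $\varrho_2^{[j]}$, because by
\eqref{eq:sub} it satisfies \eqref{eq:resc} up to a factor tending smoothly to
$1$. By \eqref{eq:w}, the same function is the $C^2_\loc$ limit of
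$\frac12a_0^2T^2+e^{-ay_j}w(y_j+Y)$, which satisfies \eqref{eq:resc} with
$a_0^2c_2$ in place of $\Gamma_j$. In particular $\Gamma=a_0^2c_2$.

\smallskip
\emph{Case 3: $y_j$ is bounded.}
Let $v=\frac12a_0^2T^2+w(Y)$. The functions $v_j$ are even in $Y$. By
\eqref{eq:main}, \eqref{eq:models} and \eqref{eq:w}, on every compact set,
\begin{equation}\label{eq:trap}
|v_j-v|\leq Ce^{(a-\eps)|Y|}+o(1),
\end{equation}
with $C$ independent of the compact set. By convexity $\nabla v_j$ is locally
bounded. So \eqref{eq:resc} and $\Gamma=a_0^2c_2$ give
$\cM_{k_2}(v_j)/\cM_{k_2}(v)\to1$ locally uniformly. For $0<|\eta|<1/2$ put
\[ v^\eta=\tfrac12(1+\eta)a_0^2T^2+(1-\eta)w(Y),\qquad\text{so that}\quad
\frac{\cM_{k_2}(v^\eta)}{\cM_{k_2}(v)}=(1+\eta)(1-\eta)^N . \]
For $\eta>0$ this ratio is less than $1$. Hence, for $j$ large, $v_j-v^\eta$
has no interior maximum in a given rectangle $|T|\leq T_0$, $|Y|\leq Y_0$. Fix
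$Y_0$ and $\eta$, and take $T_0$ large. By \eqref{eq:trap}, $v_j-v^\eta$ is
then negative on the sides $|T|=T_0$. On the other two sides, and therefore in
the whole rectangle,
\[ v_j-v^\eta\leq Ce^{(a-\eps)Y_0}+\eta|w(Y_0)|+o(1). \]
Letting $j\to\infty$, then $\eta\to0$, then $Y_0\to\infty$, we get
$\limsup(v_j-v)\leq0$ locally uniformly. For $\eta<0$ the ratio is greater than
$1$, and the same argument with minima gives the opposite inequality. Thus
$v_j\to v$, and the convergence is smooth by Lemma~\ref{lem:compact}.

\smallskip
\emph{Conclusion.}
In each case the limit has positive definite Hessian, which gives
\eqref{eq:equiv}. The rescalings of $\varrho$ have the same $C^2_\loc$ limit as
those of $\varrho_2$ in Cases 1 and 2, and as those of $\varrho_1$ in Cases 2
and 3. By Proposition~\ref{prop:hess}, comparing $g$ with $g_i$ amounts to
comparing $D^2\varrho$ with $D^2\varrho_i$, and each
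$\langle\alpha,\nabla\varrho\rangle$ with
$\langle\alpha,\nabla\varrho_i\rangle$. All these relative errors at $x_j$ are
bounded by a constant times the local $C^2$ distance between the rescalings.
Here we use \eqref{eq:grad} in Cases 2 and 3. For a root whose wall stays at
bounded distance from $x_j$, we use that both functions vanish on that wall,
together with the mean value theorem. This proves (2).

In Cases 1 and 2, the rescalings of $\varrho$ and $\varrho_2$ differ by
$O(e^{-\eps y_j})$ and are locally bounded with all derivatives. By
interpolation, every derivative of their difference is $O(e^{-\eps'y_j})$ for
any $\eps'<\eps$. This proves (1).
\end{proof}

\subsection{Completeness and the tangent cone}
We regard $r$ and $\ell$ as $K$-invariant functions on $M$. By
\eqref{eq:metric} and \eqref{eq:equiv}, both are Lipschitz for $g$. Since $r$
is proper, $g$ is complete.

Starting from any point, increase $y$ at fixed $t$ until $s=0$, and then move
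along the wall $s=0$, where $\ell=r$. By \eqref{eq:equiv}, the length of such a
path is at most $C$ times the total variation of $\ell$ along it. Descending
the wall to the origin, we see that the distance to a base point is comparable
to $r$ outside a compact set. Ascending it if necessary, we see that for
$\ell_0\geq1$
\begin{equation}\label{eq:dense}
\text{every point with }\ell\leq\ell_0\text{ lies within distance }C\ell_0
\text{ of }\{\ell=\ell_0\}.
\end{equation}
The volume measure projects to
$c\prod\sinh^{m_\alpha}\alpha\,dx\leq Ce^{2\varpi}dx$. Since $\log r$ and
$\log\ell$ are linear coordinates on $\fa$, \eqref{eq:scales} gives
\begin{equation}\label{eq:vol}
\Vol\{r\leq r_0,\ \ell\leq\ell_0\}\leq Cr_0^{2(n-N)}\ell_0^{2N}.
\end{equation}

The subset $\{y>0\}$ of $M$ is a product $\Sigma\times(0,\infty)$, where the
second factor is swept out by the translations along $\xi$. On
$\cC=\Sigma\times\RR$, define $g_\cC$ by formula \eqref{eq:metric} for
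$\varrho_2$, with $\tanh(\alpha/2)$ and $\coth(\alpha/2)$ replaced by $1$
whenever $\alpha_1\nmid\alpha$. In the coordinates $(\beta,s)$ it has the form
$e^\beta(\frac14d\beta^2+g_\Sigma)$. So it is a cone metric with radius
$e^{\beta/2}$, and $|g_2-g_\cC|_{g_\cC}=O(e^{-y})$ as $y\to\infty$. This is the
regular part of the Calabi cone over $\check D_2$, and the cone of
Theorem~\ref{thm:main} is its metric completion. By homogeneity,
\eqref{eq:equiv} holds for $\varrho_2$ on $\{s\geq0\}$, so \eqref{eq:dense}
holds on $\cC$ for all $\ell_0>0$.

\begin{prop}\label{prop:cone}
As $\Lambda\to\infty$, $(M,\Lambda^{-2}g)$ converges to the completion of
$(\cC,g_\cC)$ in the pointed Gromov-Hausdorff sense, and $g$ has Euclidean
volume growth.
\end{prop}

\begin{proof}
The sets $\cC_\eta=\{\ell\geq\eta,\ r\leq1/\eta\}$ are compact and exhaust
$\cC$. For $\Lambda$ large, translation by $\frac2b(\log\Lambda)\xi$ identifies
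$\cC_\eta$ with $\{\ell\geq\eta\Lambda,\ r\leq\Lambda/\eta\}\subset M$. By (1),
$\Lambda^{-2}g\to g_\cC$ uniformly on $\cC_\eta$, which gives the volume
growth. By \eqref{eq:dense}, $\cC_\eta$ is $C\eta$-dense in a ball of radius
$c/\eta$, in both spaces. So it remains to show that the distance $d_\Lambda$
of $\Lambda^{-2}g$ converges to $d_\cC$ on compact subsets of $\cC$. By
equicontinuity, pointwise convergence is enough. The inequality
$\limsup d_\Lambda\leq d_\cC$ is clear, since each path in $\cC$ lies in some
$\cC_\eta$.

For the converse we use the segment inequality \cite[Theorem~2.11]{CC96}. In a
complete manifold with nonnegative Ricci curvature, if $O,O'$ lie in a ball of
radius $d$ and $\phi\geq0$, it states that
\[ \int_{O\times O'}\Big(\int_{[x,x']}\phi\Big)\,dx\,dx'
\leq Cd\,(\Vol O+\Vol O')\int_{2\cdot\text{ball}}\phi , \]
where $[x,x']$ is a minimizing geodesic and $C$ depends only on the dimension.
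Apply it to $\Lambda^{-2}g$, to two small fixed balls $O,O'\subset\cC$, and to
the indicator function $\phi$ of $\{\ell\leq2\eta\Lambda\}$, with $\eta$ small.
By \eqref{eq:vol} the right side is at most $C\eta^{2N}$. Since $\ell$ is
Lipschitz, a geodesic from $O$ to $O'$ which leaves $\cC_\eta$ has
$\int\phi\geq c\eta$. The corresponding pairs therefore have measure at most
$C\eta^{2N-1}$. So, for some $\eta$ independent of $\Lambda$, a minimizing
geodesic from $O$ to $O'$ stays in $\cC_\eta$, and its length is at least
$d_\cC(O,O')-o(1)$. Shrinking the balls gives
$\liminf d_\Lambda\geq d_\cC$.
\end{proof}

\subsection{The Hermitian case}
Suppose that $M$ is Hermitian. In suitable coordinates the chamber is
$0\leq x_1\leq x_2$, and the positive roots are $x_2\pm x_1$, the $2x_i$ with
multiplicity one, and possibly the $x_i$. Up to normalization, the potential of
the Biquard-Gauduchon metric is
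\[ \varrho_{BG}=2\cosh x_1+2\cosh x_2 , \]
see \cite{BG96} and \cite[\S2.3]{BD19}. The identity
$\sinh^2x_2-\sinh^2x_1=\sinh(x_2+x_1)\sinh(x_2-x_1)$ confirms that
$\det\cH(\varrho_{BG})$ is constant.

Choose the ordering $\alpha_1=x_2-x_1$. Then $b\ta_2=(x_1+x_2)/2$,
$a_0=a_1=1$, $\ell^2=e^{x_1}=e^{ay}$ and $\eps y\leq2x_1$. Letting
$x_1\to\infty$ at fixed $s$ in the equation of $\varrho_{BG}$ shows that we may
take $\psi=\log(2\cosh(s/2))$, that is, $\varrho_2=e^{x_1}+e^{x_2}$, and that
$\det\cH(\varrho_{BG})=c_0$. Then $\varrho_{BG}-\varrho_2=e^{-x_1}+e^{-x_2}$
satisfies \eqref{eq:main}, so the proof of Proposition~\ref{prop:asympt}
applies to $\varrho_{BG}$ as well. The difference $\varrho-\varrho_{BG}$ tends
to $0$ at infinity: by \eqref{eq:main} when $y\to\infty$, and by Case~3, in
which $\ell_j=1$, when $y$ is bounded. The maximum principle for \eqref{eq:MA}
on $\fp$ gives $\varrho=\varrho_{BG}$.

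It remains to distinguish the two cones. The volume of the unit ball
$\{\beta\leq0\}$ of $\cC$ is proportional to the integral of $P_{DH}$ over its
image under $\nabla\varrho_2$. After dilation by $n$, this image is the
triangle cut from $\fa^+$ by the line through $2\varpi$ parallel to $\alpha_1$.
The proportionality factor does not depend on the ordering. In type $B(C)_2$ we
can write the chamber as $0\leq p_1\leq p_2$, with
\[ P_{DH}\propto(p_1p_2)^{m_2+m_3}(p_2^2-p_1^2)^{m_1},\qquad
2\varpi=(m_2+2m_3,\ 2m_1+m_2+2m_3), \]
and the two triangles are bounded by a level line of $p_2$ and of $p_1+p_2$.
For $\SO_q/S(O_2\times O_{q-2})$ the multiplicities are $(1,j,0)$ with
$j=q-4$, and the two integrals are
\[ \frac{2(j+2)^n}{n(j+1)(j+3)}\qquad\text{and}\qquad\frac{4(j+1)^{n-1}}n . \]
They differ because $j+1\geq2$ is prime to $j+2$. For
$\SL_5/S(\GL_2\times\GL_3)$ the multiplicities are $(2,2,1)$, and the integrals
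are $8^{12}/(12\cdot24)$ and $12^{12}/(12\cdot2520)$, which also differ. So the
cones are not isometric. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Table of constants}\label{sec:constants}

By the classification \cite[Chapter~X]{Hel78}, all roots have the same
multiplicity $m$ in type $A_2$, where $m\in\{1,2,4,8\}$, and in type $G_2$,
where $m\in\{1,2\}$. In type $B(C)_2$, let $m_1$, $m_2$, $m_3$ be the
multiplicities of the long simple root, of the short simple root and of its
double. The possible triples, with $j\geq1$, are
\[ (1,j,0),\quad(2,2,0),\quad(3,4,0),\quad(2,2j,1),\quad(4,4j,3),\quad
(4,4,1),\quad(6,8,1). \]
The constants are as follows.
{\small
\[
\begin{array}{ccccc}
\toprule
 & A_2 & B(C)_2,\ \alpha_2\text{ long} & B(C)_2,\ \alpha_2\text{ short}
 & G_2,\ \alpha_2\text{ long}\\
\midrule
\zeta & 1/2 & 1/2 & 1 & 1/2\\
n & 2+3m & 2(1+m_1+m_2+m_3) & 2(1+m_1+m_2+m_3) & 2+6m\\
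nb & 2m & 2m_1+m_2+2m_3 & 2(m_1+m_2+2m_3) & 6m\\
(k_1,\kappa_1) & (m,m) & (m_2+m_3,\,m_2+2m_3) & (m_1,m_1) & (m,m)\\
(k_2,\kappa_2) & (m,m) & (m_1,m_1) & (m_2+m_3,\,m_2+2m_3) & (m,m)\\
\lambda & 3m & 2m_1+m_2+2m_3 & m_1+m_2+2m_3 & 3m\\
\bottomrule
\end{array}
\]}%
In every column $nb\geq2$. Moreover $b<1$, except possibly when $\alpha_2$ is
short and $m_3>0$, and in that case $b<2\leq\kappa_2$. These are the
inequalities used in \eqref{eq:eps}.

\end{document}
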